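# Conditioned Lyapunov exponents without non-degeneracy assumptions: existence, sharp rates and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel, Lamb and Rasmussen constructed the conditioned Lyapunov exponent of a killed diffusion with additive noise, assuming that the angular process has a quasi-ergodic distribution. We remove this assumption. For every $C^1$ drift with bounded derivative, the exponent exists for every initial point and every tangent vector, and the finite-time exponents satisfy a Gaussian concentration bound, uniformly in the initial point. We determine the limit law of the fluctuations in all cases. It is a Brownian last-passage functional, described by the algebra generated by the Jacobians of the drift. Corresponding results hold for the whole Lyapunov spectrum. We also characterise when the exponent is independent of the tangent vector, and prove uniform convergence at the optimal rate in that case.

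## 1. Setting and results

Let $E\subset\mathbb R^d$ be a bounded connected open set with $C^2$ boundary. Let $f:E\to\mathbb R^d$ be $C^1$ with bounded derivative, and let $\sigma>0$. Consider
$$dX_t=f(X_t)\,dt+\sigma\,dW_t,$$
killed at the exit time $T$ from $E$. Write $\mathbb P_x^t=\mathbb P_x(\,\cdot\mid T>t)$, with expectation $\mathbb E_x^t$.

The derivative of the flow is $\Phi_t=\Phi_{0,t}$, where the *propagators* $\Phi_{s,t}$ solve
$$\partial_t\Phi_{s,t}=A(X_t)\Phi_{s,t},\qquad \Phi_{s,s}=I,$$
with $A=Df$. From now on **$A:E\to M_n(\mathbb R)$ may be any bounded continuous function**.

### 1.1 Previous results

Engel, Lamb and Rasmussen [1, Theorems A and B] assume that $(X_t,\Phi_tv/|\Phi_tv|)$ has a quasi-ergodic distribution. They show that $t^{-1}\log|\Phi_tv|$ then converges, in conditional mean and conditional probability, to a number independent of $x$ and $v$. No rate is given.

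The strongest later result I know is due to Castro, Chemnitz, Chu, Engel, Lamb and Rasmussen [2]. For a much larger class of absorbed systems, they construct a spectrum $\Lambda_1\ge\dots\ge\Lambda_d$ and Oseledets flags. They prove that the singular values satisfy $t^{-1}\log\sigma_p(\Phi_t)\to\Lambda_p$ in conditional probability, and in the present setting in conditional $L^1$. This holds for almost every $x$, without a rate. For additive functionals, which cover $d=1$, a conditioned central limit theorem is known [3].

Without killing, the closest results concern products of random matrices.

- Furstenberg–Kifer [4] and Hennion [5] describe the growth rate of a fixed vector by a non-random filtration.
- Limit laws are known under irreducibility assumptions (Le Page [6], and Bougerol [7] for Markovian coefficients).
- For i.i.d. products they are also known for reductive groups (Benoist–Quint [8]) and when the top exponent is simple (Barrientos–Malicet [9]).
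- Non-Gaussian examples appear in [10] and [8, Example 4.15].

The results below assume none of irreducibility, reductivity, simplicity or a Hörmander condition.

### 1.2 Algebraic data

Let $\mathcal A\subset M_n(\mathbb R)$ be the unital algebra generated by $\{A(x):x\in E\}$. It contains all propagators and their inverses. Let $J$ be its radical, so $J^n=0$. By the Wedderburn–Malcev theorem,
$$\mathcal A=\mathcal B_1\oplus\dots\oplus\mathcal B_k\oplus J,$$
where the $\mathcal B_i$ are simple subalgebras and $\mathcal B_i\mathcal B_j=0$ for $i\ne j$. Their units $e_i$ sum to $I$, and the projections $\pi_i:\mathcal A\to\mathcal B_i$ are algebra homomorphisms. Concretely, the *letters* $i=1,\dots,k$ label the inequivalent irreducible diagonal blocks in a simultaneous block triangular form of the matrices $A(x)$.

Fix $v\neq0$. A word $(i_1,\dots,i_r)$ with $1\le r\le n$ is *admissible* if
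$$e_{i_r}\mathcal A\,e_{i_{r-1}}\mathcal A\cdots e_{i_1}\mathcal A\,v\ne\{0\}.$$
Every nonempty word obtained by deleting letters from an admissible word is admissible.

Section 4 constructs the top exponents $\chi_1,\dots,\chi_k$ of the blocks. It also constructs a centred, possibly degenerate, Brownian motion $B=(B^1,\dots,B^k)$ describing their joint fluctuations. Put
$$\lambda(v)=\max\{\chi_i:e_i\mathcal Av\ne\{0\}\},$$
and call the letters attaining this maximum *dominant*. For continuous $y:[0,1]\to\mathbb R^k$, define
$$\Gamma_v(y)=\max_{(i_1,\dots,i_r)}\ \max_{0=s_0\le\dots\le s_r=1}\ \sum_{j=1}^r\big(y^{i_j}(s_j)-y^{i_j}(s_{j-1})\big),$$
where the first maximum runs over admissible words consisting of dominant letters.

Each set $\{v:\lambda(v)\le a\}\cup\{0\}$ is a subspace invariant under all $A(x)$. It depends on neither the noise nor the initial point.

### 1.3 New results

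**Theorem 1.** Let $v$ be any unit vector, and put $U_t=\log|\Phi_tv|-t\lambda(v)$.

**(a)** There are $C,c>0$ such that, for all $x\in E$, $t\ge1$ and $u\ge0$,
$$\mathbb P_x^t\big(|U_t|\ge u\sqrt t\big)\le Ce^{-cu^2}.$$

**(b)** Under $\mathbb P^t_x$, the variable $U_t/\sqrt t$ converges in law to $Z_v=\Gamma_v(B)$, uniformly in $x$. The convergence holds jointly for finitely many vectors $v$.

**(c)** With $\kappa(v)=\mathbb EZ_v$, uniformly in $x$,
$$\mathbb E_x^t\Big[\frac1t\log|\Phi_tv|\Big]=\lambda(v)+\frac{\kappa(v)}{\sqrt t}+o(t^{-1/2}).$$
If the processes $B^i$ with $i$ dominant all coincide, then $Z_v$ is centred Gaussian and the error term is $O(t^{-1}\log t)$. Otherwise $\kappa(v)>0$ and $Z_v$ is not Gaussian.

**Corollary 2.** There are $\Lambda_1\ge\dots\ge\Lambda_n$, with $\Lambda_1=\max_i\chi_i$, such that the vector $(\log\sigma_p(\Phi_t)-t\Lambda_p)_{p\le n}$ satisfies the bound in (a). After division by $\sqrt t$, it converges in law and in all moments under $\mathbb P_x^t$, uniformly in $x\in E$.

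**Theorem 3.** The following are equivalent.

1. $\lambda(v)$ does not depend on $v$.
2. Every minimal nonzero subspace invariant under all $A(x)$ contains a vector $v$ with $\lambda(v)=\Lambda_1$.
3. Theorem 1(a) holds with $\Lambda_1$ in place of $\lambda(v)$ and with $C,c$ independent of $v$.

In this case,
$$\sup_{x\in E,\ |v|=1}\Big|\mathbb E^t_x\Big[\frac1t\log|\Phi_tv|\Big]-\Lambda_1\Big|=O(t^{-1/2}).$$
If the matrices $A(x)$ have no common nonzero proper invariant subspace, then these conditions hold, the rate improves to $O(t^{-1})$, and $Z_v$ is centred Gaussian.

The hypothesis of [1] implies condition 1, so Theorem 3 strengthens Theorems A and B of [1]. Section 7 gives a quadratic vector field for which that hypothesis fails, condition 1 holds, and the rate $t^{-1/2}$ is attained. The proofs use the ordinary differential equation for $\Phi$, so they do not cover the multiplicative noise allowed in [2].

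Throughout, positive constants $C,c$ may change from line to line. They never depend on the initial point or on time.

## 2. Reduction to the $Q$-process

We use the following result of Champagnat, Coulibaly-Pasquier and Villemonais [11, Theorem 3.1 and §3.2]. The killed semigroup is strong Feller and has a unique quasi-stationary distribution $\nu$. Moreover, for some $\gamma>0$,
$$\sup_{x\in E}\|\mathbb P_x^t(X_t\in\cdot)-\nu\|_{TV}\le Ce^{-\gamma t}.\tag{2.1}$$
As in [2], we pass to the $Q$-process. We recall its construction, following [12].

Write $\mathbb P_\nu(T>t)=e^{-\beta t}$ and $\eta_t(x)=e^{\beta t}\mathbb P_x(T>t)$. For $s\le1$, (2.1) gives
$$\eta_{t+s}(x)/\eta_t(x)=\mathbb E_x^t\eta_s(X_t)=1+O(e^{-\gamma t}).$$
Hence $\eta_t$ converges to a bounded positive function $\eta$. For some $t_0$ we have $|\log(\eta_t/\eta)|\le Ce^{-\gamma t}$ whenever $t\ge t_0$. Also $\nu(\eta)=1$ and $\eta(x)=e^{\beta t}\mathbb E_x[\eta(X_t);T>t]$. In particular, $\eta$ is continuous.

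The Doob transform
$$\frac{d\mathbb Q_x}{d\mathbb P_x}\Big|_{\mathcal F_t}=e^{\beta t}\frac{\eta(X_t)}{\eta(x)}1_{\{T>t\}}$$
is a continuous strong Markov process that never leaves $E$. Denote its expectation by $\mathbf E_x$ and its semigroup by $Q_t$. The measure $m=\eta\nu$ is invariant. Since $Q_tg(x)=\mathbb E_x^t[(\eta g)(X_t)]/\mathbb E_x^t[\eta(X_t)]$, we obtain
$$\|Q_tg-m(g)\|_\infty\le Ce^{-\gamma t}\|g\|_\infty.\tag{2.2}$$
For $t-s\ge t_0$, the Markov property gives
$$\frac{d\mathbb P_x^t}{d\mathbb Q_x}\Big|_{\mathcal F_s}=\frac{\eta_{t-s}(X_s)}{\eta(X_s)}\frac{\eta(x)}{\eta_t(x)}=1+O(e^{-\gamma(t-s)}).\tag{2.3}$$

**Lemma 4.** Let $t\ge t_0$, and let $(V_s)_{s\le t}$ be adapted with $K'$-Lipschitz paths. Then
$$\mathbb P_x^t(|V_t|\ge u+2K't_0)\le C\,\mathbb Q_x(|V_t|\ge u),\qquad |\mathbb E_x^tV_t-\mathbf E_xV_t|\le CK'.$$

*Proof.* For the first bound, apply (2.3) to $V_{t-t_0}$. For the second, write
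$$V_t-V_0=\sum_{j\ge0}\big(V_{(t-j)_+}-V_{(t-j-1)_+}\big).$$
By (2.3), the two expectations of the $j$th term differ by at most $CK'e^{-\gamma j}$. ∎

Apply the second bound to $V_s=F(U_s/\sqrt t)$ with $F$ Lipschitz. It shows that limit laws, including joint ones, transfer from $\mathbb Q_x$ to $\mathbb P_x^t$. **It therefore suffices to prove all our results under $\mathbb Q_x$.**

A family of random variables $R$ has *exponential tails* if $\mathbb Q_x(|R|>u)\le Ce^{-cu}$, uniformly over the family and over $x$. We write $R_t=O_*(\log t)$ if $(|R_t|-C\log t)_+$, $t\ge2$, has exponential tails. By a union bound, the maximum of $O(t^C)$ variables with exponential tails is $O_*(\log t)$.

## 3. Anti-concentration

We show that a propagator over a suitable random time avoids every hyperplane of $\mathcal A$, even one chosen after seeing the endpoint of the path. Give $\mathcal A$ the Hilbert–Schmidt norm $|\cdot|$, and write $\|\cdot\|$ for operator norms.

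**Proposition 5.** Enlarge the filtration at time zero by countably many independent fair coins. There is a stopping time $\tau$ with exponential tails such that, for all $x$, all $\varepsilon>0$ and all measurable maps $y\mapsto\ell_y\in\mathcal A^*$,
$$\mathbb Q_x\big(|\ell_{X_\tau}(\Phi_\tau)|<\varepsilon\|\ell_{X_\tau}\|\big)\le C\varepsilon^c.$$

*Proof.* Let $N=\dim\mathcal A$. If $N=1$, take $\tau=0$. Assume $N\ge2$.

**Step 1: finitely many points move every relevant subspace.** For a subspace $H\subset\mathcal A$, let $P_H$ be the orthogonal projection onto $H$. If $g_s\in\mathcal A$ is invertible and $\dot g_s=a_sg_s$, then
$$\frac d{ds}P_{g_s^{-1}H}=\Xi(g_s,a_s,H)$$
for a continuous function $\Xi$. Moreover, $\Xi(I,a,H)=0$ exactly when $aH\subset H$.

A proper subspace containing $I$ cannot be invariant under all $A(z)$, because these matrices generate $\mathcal A$. Such subspaces form a compact set. Hence there are $z_1,\dots,z_q\in E$, $\delta\in(0,1)$ and $C_0$ with the following property. For every proper subspace $H$ with $\operatorname{dist}(I,H)\le\delta$, there are an index $j$ and a linear functional $F$ such that $\|F\|\le C_0$ and $F(\Xi(I,A(z_j),H))=1$.

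By uniform continuity, we may decrease $\delta$ so that
$$0.9\le F(\Xi(g,a,H))\le1.1\quad\text{whenever }|g-I|\le\delta,\ |a-A(z_j)|\le\delta.\tag{3.1}$$

Choose closed balls $O_j\subset E$ centred at $z_j$ on which $|A-A(z_j)|\le\delta/2$. Choose $h>0$ so small that every product $g$ of propagators of total duration at most $2Nqh$ satisfies
$$|g-I|\le\delta/2,\qquad\|g^{-1}\|\le2,\qquad\sup_z|gA(z)g^{-1}-A(z)|\le\delta/2.\tag{3.2}$$

**Step 2: a trial.** A *stay* is a succession of time intervals of lengths $\xi_l10^{-l}h$, $l=1,2,\dots$, where the $\xi_l\in\{1,2\}$ are fresh fair coins. A *round* consists of $q$ stays, each preceded by an interval of length $h$. A *trial* consists of $N-1$ rounds. Its duration $\zeta\le2Nqh$ depends only on the coins.

Let $G_i$ be the event that, during round $i$, the path remains in $E$ and lies in $O_j$ throughout the $j$th stay, for every $j$. On $G_i$, let $g_i$ be the propagator over round $i$. Put $G=\bigcap_iG_i$.

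We first work under the law $\mathbb W_x$ of $x+\sigma W$ and the coins. To each of the countably many intervals above, associate a *piece*, consisting of its length and its path of increments. The pieces are independent.

Let $\mathcal Y$ be generated by the total displacements of the pieces. The positions at the ends of all intervals, and $X_\zeta$, are $\mathcal Y$-measurable. Given $\mathcal Y$, the pieces remain independent. We always use this product version of the conditional law.

The two possible Gaussian laws of the $l$th displacement in a stay are equivalent. Thus, given $\mathcal Y$, the more likely value of $\xi_l$ has probability $\psi_l<1$. By Brownian scaling, the $\psi_l$ are i.i.d. Define
$$\omega(\rho)=\sum_{\text{stays}}\ \prod_{l:\,10^{-l}h>5C_0\rho}\psi_l.$$
Since $\mathbb E\psi_1<1$, we have $\mathbb E\,\omega(\rho)\le C\rho^c$.

We claim that, for $H$ as in Step 1 and any operator $P$,
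$$\mathbb W_x\big(G_i,\ \|P_{g_i^{-1}H}-P\|\le\rho\ \big|\ \mathcal Y\big)\le\omega(\rho).\tag{3.3}$$

Take $j$ and $F$ from Step 1, and condition also on all pieces outside the $j$th stay of round $i$. This fixes the propagators $g'$ and $g''$ over the parts of the round before and after that stay, because the stay's endpoints are $\mathcal Y$-measurable. Let $\Psi_s$ be the propagator over the first $s$ time units of the stay, and set
$$\phi(s)=F\big(P_{(g''\Psi_sg')^{-1}H}\big).$$
On $G_i$, (3.1) and (3.2) give $0.9\le\phi'\le1.1$.

Let $s_l$ be the end of the $l$th interval of the stay, with $s_0=0$ and $s_\infty=\lim s_l$. On $G_i$,
$$\begin{aligned}\xi_l=1&\ \Longrightarrow\ \phi(s_\infty)-\phi(s_{l-1})\le1.1\cdot\tfrac{11}9\,10^{-l}h<1.4\cdot10^{-l}h,\\ \xi_l=2&\ \Longrightarrow\ \phi(s_\infty)-\phi(s_{l-1})\ge1.8\cdot10^{-l}h.\end{aligned}$$
The event in (3.3) confines $\phi(s_\infty)$ to a fixed interval of length $2C_0\rho$. The value $\phi(s_{l-1})$ is determined by the first $l-1$ pieces of the stay. So if $10^{-l}h>5C_0\rho$, then given these pieces, at most one value of $\xi_l$ is compatible with the event. Conditioning successively on the pieces proves (3.3).

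**Step 3: induction on dimension.** This step is a quantitative form of Furstenberg's classical argument that stationary measures do not charge subspaces. Put $u_i=g_i\cdots g_1$ and $u_0=I$. Define $b_0(\varepsilon)=1_{\{\varepsilon\ge1\}}$ and, for $i\ge1$,
$$b_i(\varepsilon)=\begin{cases}\big(\omega(\sqrt\varepsilon)+b_{i-1}(6\sqrt\varepsilon)\big)^{1/2},&\varepsilon\le\delta/2,\\1,&\varepsilon>\delta/2.\end{cases}$$
Jensen's inequality gives $\mathbb E\,b_i(\varepsilon)\le C\varepsilon^c$. We claim that, for every subspace $H$ of dimension $i\le N-1$,
$$\mathbb W_x\big(G_1\cap\dots\cap G_i,\ \operatorname{dist}(u_i,H)\le\varepsilon\ \big|\ \mathcal Y\big)\le b_i(\varepsilon).\tag{3.4}$$

The case $i=0$ is clear. For $i\ge1$ we may assume $\varepsilon\le\delta/2$. By (3.2), the event is then empty unless $\operatorname{dist}(I,H)\le\delta$.

Take a copy $(\tilde g_i,\tilde G_i)$ of $(g_i,G_i)$ that is conditionally independent of the trial given $\mathcal Y$. Put $H_1=g_i^{-1}H$ and $H_2=\tilde g_i^{-1}H$. Apply Cauchy–Schwarz over the first $i-1$ rounds. The square of the left side of (3.4) is at most the conditional probability that $G_1,\dots,G_i,\tilde G_i$ all occur and $u_{i-1}$ lies within $2\varepsilon$ of both $H_1$ and $H_2$.

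By (3.3), the case $\|P_{H_1}-P_{H_2}\|\le\sqrt\varepsilon$ contributes at most $\omega(\sqrt\varepsilon)$.

In the other case, let $w\in H_1$ be a top right singular vector of $(1-P_{H_2})|_{H_1}$. Its singular value is $\|P_{H_1}-P_{H_2}\|>\sqrt\varepsilon$. Since $|(1-P_{H_2})P_{H_1}u_{i-1}|\le4\varepsilon$, we get $|\langle u_{i-1},w\rangle|\le4\sqrt\varepsilon$. Thus $u_{i-1}$ is within $6\sqrt\varepsilon$ of $H_1\cap w^\perp$. This subspace has dimension $i-1$ and is conditionally independent of the first $i-1$ rounds. This case therefore contributes at most $b_{i-1}(6\sqrt\varepsilon)$, which proves (3.4).

Taking $i=N-1$ and $H=\ker\ell_{X_\zeta}$ (the event below is empty where $\ell_{X_\zeta}=0$), we obtain
$$\mathbb W_x\big(G,\ |\ell_{X_\zeta}(\Phi_\zeta)|<\varepsilon\|\ell_{X_\zeta}\|\big)\le C\varepsilon^c.\tag{3.5}$$

**Step 4: change of measure and repetition.** By (2.2), there are a compact set $D\subset E$ and a time $t_1$ with $\mathbb Q_x(X_{t_1}\in D)\ge1/2$ for all $x$.

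We have $\inf_{x\in D}\mathbb W_x(G)>0$. Indeed, the Dirichlet heat kernel of $E$ is positive and continuous. So, from any fixed compact set, the path survives and lies at time $h$ in the ball concentric with $O_j$ of half the radius, with probability bounded below. It then remains in $O_j$ for the stay, whose length is at most $h$, with probability bounded below.

For $x\in D$, on $G$, the density of $\mathbb Q_x$ with respect to $\mathbb W_x$ up to time $\zeta$ is comparable to the Girsanov density of the bounded drift $f$. The Girsanov density and its inverse have bounded second moments. By Cauchy–Schwarz, $\inf_{x\in D}\mathbb Q_x(G)>0$, and (3.5) holds under $\mathbb Q_x$ for $x\in D$, with a smaller exponent $c$.

Now repeatedly wait for time $t_1$ and run a trial with fresh coins. A trial *succeeds* if it starts in $D$ and its event $G$ occurs. Let $\tau$ be the end of the first successful trial. The number of trials has geometric tails, so $\tau$ has exponential tails.

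Let $g$ be the propagator up to the start of the $l$th trial. Then $\|g^{-1}\|\le e^{Cl}$, so the functional $a\mapsto\ell_y(ag)$ has norm at least $e^{-Cl}\|\ell_y\|$. By the Markov property, the probability in the proposition is at most
$$\sum_{l\ge1}\min\big\{Ce^{-cl},\,C(e^{Cl}\varepsilon)^c\big\}\le C\varepsilon^{c'}$$
for some $c'>0$. ∎

For a finite stopping time $\rho$, let $\rho'$ be obtained by restarting this construction at time $\rho$ with fresh coins. For a seminorm $S$ on $\mathcal A$, write $\|S\|=\sup_{|a|\le1}S(a)$.

**Lemma 6.** Suppose that a random seminorm $S$ depends measurably only on the history $\mathcal F_\rho$ (which excludes the fresh coins), on the shifted path $(X_{\rho'+s})_{s\ge0}$, and on further independent coins. Then
$$\mathbb Q_x\big(S(\Phi_{\rho,\rho'})<\varepsilon\|S\|\ \big|\ \mathcal F_\rho\big)\le C\varepsilon^c.$$

*Proof.* Let $\mu_{x,y}$ be the law of $\Phi_\tau$ under $\mathbb Q_x$ given $X_\tau=y$, and put
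$$\alpha(x,y)=\sup_{\|\ell\|=1}\mu_{x,y}(|\ell|<\varepsilon).$$
By lower semicontinuity in $\ell$, the supremum can be taken over a countable dense set. Nearly optimal functionals can therefore be chosen measurably in $y$. Proposition 5 gives $\mathbf E_x\alpha(x,X_\tau)\le C\varepsilon^c$.

Condition on all the data on which $S$ may depend. By the strong Markov property, $\Phi_{\rho,\rho'}$ then has law $\mu_{X_\rho,X_{\rho'}}$. By Hahn–Banach, there is a functional $\ell$ with $|\ell|\le S$ and $\|\ell\|=\|S\|$. The conditional probability is therefore at most $\alpha(X_\rho,X_{\rho'})$. Averaging proves the lemma. ∎

## 4. The diagonal blocks

Give $\mathcal B_i$ the operator norm of its action on $e_i\mathbb R^n$. Define
$$L^i_{s,t}=\log\|\pi_i\Phi_{s,t}\|,\qquad \Delta^i_{s,t}=L^i_{0,s}+L^i_{s,t}-L^i_{0,t}\ge0.$$
Let $K\ge1$ bound all the norms $\|A(x)\|$ and $\|\pi_iA(x)\|$. Then $L^i_{s,t}$ and $\log|\Phi_tv|$ are $K$-Lipschitz in each time variable.

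**Lemma 7.** For all $s\le t$, we have $\mathbb Q_x(\Delta^i_{s,t}>u\mid\mathcal F_s)\le Ce^{-cu}$.

*Proof.* Since $\mathcal B_i$ is simple, $b'\mathcal B_ib\ne\{0\}$ for nonzero $b,b'\in\mathcal B_i$. By compactness,
$$\sup_{|a|\le1}\|b'\pi_i(a)b\|\ge c\|b'\|\|b\|.$$
Apply Lemma 6 with $\rho=s$, $\rho'=s+\tau$ and $S(a)=\|\pi_i(\Phi_{s+\tau,t+\tau}\,a\,\Phi_{0,s})\|$. We have
$$\log S(\Phi_{\rho,\rho'})=L^i_{0,t+\tau},\qquad\log\|S\|\ge L^i_{0,s}+L^i_{s+\tau,t+\tau}-C.$$
Hence
$$\Delta^i_{s,t}\le C+3K\tau+\log\big(\|S\|/S(\Phi_{\rho,\rho'})\big).$$
Given $\mathcal F_s$, both random terms have exponential upper tails. ∎

**Proposition 8.** There are $\chi\in\mathbb R^k$ and a positive semidefinite matrix $\Sigma$ with the following properties. Put $Y^i_{s,t}=L^i_{s,t}-\chi_i(t-s)$ and $Y_t=Y_{0,t}\in\mathbb R^k$. Uniformly in $x$:

1. $|\mathbf E_xY_t|\le C$.
2. For all $s\ge0$ and $t>0$, $\ \mathbb Q_x(\sup_{r\le t}|Y_{s+r}-Y_s|\ge u\sqrt t)\le Ce^{-cu^2}$.
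3. If $\Sigma\theta=0$, then $\mathbf E_x\sup_{s\le t}|\theta\cdot Y_s|=O(\log t)$.
4. The process $(Y_{st}/\sqrt t)_{s\le1}$ converges in law in $C([0,1],\mathbb R^k)$ to a Brownian motion $B$ with covariance $\Sigma$.

*Proof.* **Mean.** Let $a_t(x)=\mathbf E_xL^i_{0,t}$. The Lipschitz bound gives $|a_t-Q_sa_t|\le2Ks$. By (2.2), we can fix $s$ such that $Q_s$ reduces oscillations by at least half. Then
$$\operatorname{osc}a_t\le4Ks+\tfrac12\operatorname{osc}a_t,$$
so $\operatorname{osc}a_t\le C$.

By Lemma 7, the Lipschitz function $t\mapsto m(a_t)$ is additive up to a bounded error. It therefore equals $\chi_it+O(1)$ for some $\chi_i$. This proves part 1.

**Martingale approximation.** Fix any horizon $t^*$ and any initial law, and put $M_s=\mathbf E[Y_{t^*}\mid\mathcal F_s]$. Since $Y_{t^*}=Y_s+Y_{s,t^*}-\Delta_{s,t^*}$, part 1 and Lemma 7 give
$$|M_s-Y_s|\le C\quad\text{a.s., for each }s\le t^*.\tag{4.1}$$
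The constant does not depend on $t^*$. In particular, $M$ has bounded increments over unit time steps. The maximal Azuma inequality proves part 2 for $t\ge1$. For $t\le1$, part 2 follows from the Lipschitz bound.

**Covariance.** Fix $\theta\in\mathbb R^k$, and put $w(t)=\|\theta\cdot Y_t\|_{L^2(\mathbb Q_m)}$. Take the horizon $lt$, with $l$ an integer. By (4.1), Lemma 7 and stationarity, the orthogonal increments $\theta\cdot(M_{jt}-M_{(j-1)t})$ have norms $w(t)+O(1)$. Hence
$$\Big|\frac{w(lt)}{\sqrt{lt}}-\frac{w(t)}{\sqrt t}\Big|\le\frac C{\sqrt t}.$$
Since $w$ is Lipschitz, every limit point of $w(s)/\sqrt s$ as $s\to\infty$ is within $C/\sqrt t$ of $w(t)/\sqrt t$, for every $t$. So the limit exists. Its square is a nonnegative quadratic form $\theta\cdot\Sigma\theta$, and
$$w(t)=\sqrt{t\,\theta\cdot\Sigma\theta}+O(1).\tag{4.2}$$

Now take $t\ge2$ and $s=\gamma^{-1}\log t$. Part 2 and (2.2) give $\mathbf E_x(\theta\cdot Y_{s,s+t})^2=w(t)^2+O(1)$. Since $|Y_t-Y_{s,s+t}|\le Cs$,
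$$\|\theta\cdot Y_t\|_{L^2(\mathbb Q_x)}=\sqrt{t\,\theta\cdot\Sigma\theta}+O(\log t).\tag{4.3}$$
Part 3 follows from (4.1), (4.3) and Doob's inequality.

**Invariance principle.** Put $l=\lfloor t^{1/3}\rfloor$ and $b=t/l$. For $1\le j\le l$, set
$$D_j=Y_{(j-1)b,jb}-\mathbf E_x[Y_{(j-1)b,jb}\mid\mathcal F_{(j-1)b}].$$
By parts 1 and 2 and (4.3), these martingale differences have conditional covariance $b\Sigma+o(b)$ and conditional fourth moment $O(b^2)$. The error bounds are deterministic and uniform. The martingale functional central limit theorem [13, Theorem 7.1.4] shows that their partial sums, divided by $\sqrt t$, converge to $B$. This holds even if $x$ varies with $t$.

By part 1 and Lemma 7,
$$\mathbf E_x\max_{j\le l}\Big|Y_{jb}-\sum_{i\le j}D_i\Big|\le Cl=o(\sqrt t).$$
By part 2, the probability that $Y$ oscillates by more than $\varepsilon\sqrt t$ on one of the $l$ intervals is at most $Cle^{-c\varepsilon^2l}$. This proves part 4. ∎

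## 5. The last-passage formula

Entries of triangular propagators are iterated integrals, and this suggests a last-passage formula. Compare [14]; Brownian last-passage functionals go back to [15]. The difficulty here is that the integrands are matrices and can cancel. The next lemma, together with Lemma 6, controls this cancellation. Fix a unit vector $v$. Constants in this section may depend on it.

**Lemma 9.** If $(i_1,\dots,i_r)$ is admissible, then for all $h_1,\dots,h_r\in\mathcal A$,
$$\sup_{a_j\in\mathcal A,\ |a_j|\le1}|h_ra_r\cdots h_1a_1v|\ \ge\ c\prod_{j=1}^r\|\pi_{i_j}h_j\|.$$

*Proof.* Put $J^0=\mathcal A$. Choose integers $n_j\ge0$ with maximal sum subject to
$$e_{i_r}J^{n_r}\cdots e_{i_1}J^{n_1}v\ne\{0\}.$$
Fix $c_j\in J^{n_j}$ such that $v'=e_{i_r}c_r\cdots e_{i_1}c_1v\ne0$.

For nonzero $b\in\mathcal B_i$, simplicity shows that the linear map $y\otimes z\mapsto ybz$ from $\mathcal B_i\otimes\mathcal B_i$ to $\mathcal B_i$ is onto. By compactness of the unit sphere, we can therefore write
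$$\|b\|e_i=\sum_ly_lbz_l,\qquad y_l,z_l\in\mathcal B_i,\qquad\sum_l|y_l||z_l|\le C,$$
with $C$ independent of $b$. We may assume that each $\pi_{i_j}h_j\neq0$. Apply this with $b=\pi_{i_j}h_j$, and put $\tilde h_j=\sum_ly_lh_jz_l$. Then
$$\tilde h_j\in\|\pi_{i_j}h_j\|e_{i_j}+e_{i_j}J.$$

Expand $\tilde h_rc_r\cdots\tilde h_1c_1v$ using this decomposition. Every term containing a factor from some $e_{i_j}J$ vanishes, by maximality of $\sum n_j$. Thus
$$\tilde h_rc_r\cdots\tilde h_1c_1v=\Big(\prod_j\|\pi_{i_j}h_j\|\Big)v'.$$
On the other hand, substituting the definition of $\tilde h_j$ bounds the norm of the left side by a constant times the supremum in the statement. ∎

**Proposition 10.** Uniformly in $x$,
$$\log|\Phi_tv|=t\lambda(v)+\Gamma_v\big((Y_{st})_{s\le1}\big)+O_*(\log t).$$

*Proof.* Define
$$\Pi_t=\max_{(i_1,\dots,i_r)\text{ admissible}}\ \max_{0=t_0\le\dots\le t_r=t}\ \sum_{j=1}^rL^{i_j}_{t_{j-1},t_j}.$$

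**Upper bound.** The matrix $\Psi_{s,t}=\sum_i\pi_i\Phi_{s,t}$ is the propagator of $\sum_i\pi_iA$. The remainder $A^J=A-\sum_i\pi_iA$ takes values in $J$. Since $J^n=0$, the Duhamel expansion terminates:
$$\Phi_t=\sum_{r=1}^n\int_{0\le t_1\le\dots\le t_{r-1}\le t}\Psi_{t_{r-1},t}A^J(X_{t_{r-1}})\cdots A^J(X_{t_1})\Psi_{0,t_1}\,dt_1\cdots dt_{r-1}.$$
Expand each $\Psi$ into its blocks and apply the result to $v$. Terms whose words are not admissible vanish. Hence
$$|\Phi_tv|\le C(1+t)^{n-1}e^{\Pi_t}.\tag{5.1}$$

**Lower bound.** Fix an admissible word and deterministic times $t_j$. We insert an interval from Lemma 6 before each letter. Precisely, put $\rho_1=0$ and $\rho_{j+1}=\rho_j'+t_j-t_{j-1}$, and set
$$g_j=\Phi_{\rho_j,\rho_j'},\qquad h_j=\Phi_{\rho_j',\rho_{j+1}}.$$
The total inserted time $R=\sum_j(\rho'_j-\rho_j)$ has exponential tails. Define the seminorms
$$S_j(a)=\sup_{|a_{j+1}|,\dots,|a_r|\le1}|h_ra_r\cdots h_{j+1}a_{j+1}\,h_j\,a\,\Phi_{\rho_j}v|.$$
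Each $S_j$ satisfies the hypothesis of Lemma 6 at time $\rho_j$. Moreover,
$$S_j(g_j)=\|S_{j+1}\|\quad(j<r),\qquad S_r(g_r)=|\Phi_{t+R}v|.$$
Thus $|\Phi_{t+R}v|\ge e^{-ru}\|S_1\|$ outside an event of probability $Ce^{-cu}$. Lemma 9 and the Lipschitz bounds give
$$\log\|S_1\|\ge\sum_jL^{i_j}_{t_{j-1},t_j}-2rKR-C.$$
It follows that
$$\Big(\sum_jL^{i_j}_{t_{j-1},t_j}-\log|\Phi_tv|\Big)_+\quad\text{has exponential tails.}\tag{5.2}$$

Rounding the intermediate times down to integers changes the sum by at most $2nK$. There are $O(t^{n-1})$ choices of word and integer times. A union bound and (5.1) give
$$\log|\Phi_tv|=\Pi_t+O_*(\log t).\tag{5.3}$$

**Removing non-dominant letters.** Suppose that $\chi_i<\chi_j$, and let $b=s'-s>0$. Proposition 8(2) and the Markov property give
$$\mathbb Q_x(L^i_{s,s'}-L^j_{s,s'}>u)\le C\exp\Big(-c\,\frac{(u+(\chi_j-\chi_i)b)^2}b\Big)\le Ce^{-c'u}.$$
Take a union bound over integer times, both here and in Lemma 7. With the Lipschitz bounds, this yields
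$$\sup_{s\le s'\le t}(L^i_{s,s'}-L^j_{s,s'})_+=O_*(\log t),\qquad\sup_{s\le s'\le t}|\Delta_{s,s'}|=O_*(\log t).\tag{5.4}$$

Every letter $i$ of an admissible word has $\chi_i\le\lambda(v)$. Replace each non-dominant letter by the nearest dominant letter to its left, or by the first dominant letter if there is none to its left. If the word has no dominant letter, replace all its letters by one fixed dominant letter. By (5.4), these replacements decrease the sum by at most $O_*(\log t)$, simultaneously for all choices of times.

For dominant $i$,
$$L^i_{s,s'}=\lambda(v)(s'-s)+Y^i_{s'}-Y^i_s+\Delta^i_{s,s'}.\tag{5.5}$$
Increments of $Y^i$ over adjacent intervals add. We may therefore merge the repetitions just created, and obtain an admissible word of dominant letters. This proves
$$\Pi_t\le t\lambda(v)+\Gamma_v\big((Y_{st})_{s\le1}\big)+O_*(\log t).$$
The reverse inequality, without the error term, follows from (5.5) and $\Delta^i\ge0$. Combining this with (5.3) finishes the proof. ∎

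## 6. Proofs of the main results

We work under $\mathbb Q_x$, as Lemma 4 permits.

### Proof of Theorem 1

The functional $\Gamma_v$ is positively homogeneous and $2n$-Lipschitz in the supremum norm. So (b) follows from Propositions 8(4) and 10.

For (a), we may assume that $t$ and $u$ exceed a fixed constant. Propositions 8(2) and 10 then give
$$\mathbb Q_x(|U_t|\ge u\sqrt t)\le Ce^{-cu^2}+Ce^{-cu\sqrt t}.$$
Since $|U_t|\le2Kt$, only $u\le2K\sqrt t$ matters. This proves (a).

Part (a) gives uniform integrability, so the expansion in (c) follows from (b).

Suppose that the dominant $B^i$ all coincide, and fix a dominant $i$. Then $Z_v=B^i_1$. Also,
$$\big|\Gamma_v\big((Y_{st})_{s\le1}\big)-Y_t^i\big|\le2n\max_{j\text{ dominant}}\ \sup_{s\le t}|Y^j_s-Y^i_s|.$$
Proposition 8(1) and (3), together with Proposition 10, give $\mathbf E_xU_t=O(\log t)$.

Otherwise, choose dominant letters $i,j$ such that $B^i_1-B^j_1$ is non-degenerate. Then
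$$\kappa(v)\ge\mathbb E\max(B^i_1,B^j_1)=\tfrac12\mathbb E|B^i_1-B^j_1|>0.$$

It remains to show that $Z_v$ is not Gaussian in this case. Let $\varsigma^2$ be the largest variance of a dominant coordinate of $B_1$. The variable $Z_v$ is a supremum of Wiener integrals of variance at most $\varsigma^2$. The Gaussian Poincaré inequality gives $\operatorname{Var}Z_v\le\varsigma^2$, with equality only if $Z_v-\kappa(v)$ lies in the first Wiener chaos.

On the other hand, $Z_v$ dominates an $N(0,\varsigma^2)$ variable. If $Z_v$ were Gaussian, comparison of upper tails would force equality. Elements of the first chaos are odd in $B$, so we would have $\Gamma_v(B)+\Gamma_v(-B)=2\kappa(v)$ almost surely. This is impossible, because the left side is at least $B^i_1-B^j_1$. ∎

### Proof of Corollary 2

Let $\wedge^p\Phi_t$ act by left multiplication on $\operatorname{End}(\wedge^p\mathbb R^n)$, and take the direct sum over $1\le p\le n$. This is again a propagator generated by a bounded continuous function of $X_t$.

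Let $v_p$ be the normalised identity in the $p$th summand. The logarithm of the norm of its image is $\sum_{j\le p}\log\sigma_j(\Phi_t)+O(1)$. Apply Theorem 1 jointly to $v_1,\dots,v_n$ and take differences.

Finally, $\|\Phi_t\|$ is comparable to the maximum of $|\Phi_tv|$ over a basis. Since each $e_i$ is nonzero on some basis vector, $\Lambda_1=\max_i\chi_i$. ∎

### Proof of Theorem 3

We have $\max_v\lambda(v)=\Lambda_1$, so 1 implies 2. Every subspace $\mathcal Av$ contains a minimal nonzero invariant subspace, and $\lambda(v')\le\lambda(v)$ for nonzero $v'\in\mathcal Av$. So 2 implies 1. By Theorem 1, 3 implies 1. We now prove that 1 implies 3, combining Theorem 1 and Corollary 2 with two standard arguments from the theory of matrix products.

**A uniform lower deviation bound.** Fix $\varepsilon>0$. By Theorem 1, every unit vector $v$ admits an integer $t(v)\ge1$ with
$$\inf_x\mathbf E_x\log|\Phi_{t(v)}v|>(\Lambda_1-\varepsilon/2)\,t(v).$$
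The map $v\mapsto\log|\Phi_tv|$ is $e^{2Kt}$-Lipschitz on the sphere, so the same integer works in a neighbourhood of $v$. By compactness, we may choose $t(\cdot)$ bounded and measurable.

Put $\rho_0=0$ and $\rho_{j+1}=\rho_j+t(\Phi_{\rho_j}v/|\Phi_{\rho_j}v|)$. Then
$$\log|\Phi_{\rho_j}v|-(\Lambda_1-\varepsilon/2)\rho_j$$
is a submartingale with bounded increments. Every time $s$ lies within a bounded distance of some $\rho_j$ with $j\le s$. The maximal Azuma inequality gives
$$\sup_{x,\,|v|=1}\mathbb Q_x\big(|\Phi_sv|<e^{(\Lambda_1-\varepsilon)s}\big)\le C_\varepsilon e^{-c_\varepsilon s}.\tag{6.1}$$

**Comparison with singular values.** Let $p$ be the multiplicity of $\Lambda_1$. If $p=n$, condition 3 follows from $\sigma_n(\Phi_t)\le|\Phi_tv|\le\sigma_1(\Phi_t)$ and Corollary 2.

Otherwise, put $\varepsilon=(\Lambda_1-\Lambda_{p+1})/5$. Let $P_s$ be the orthogonal projection onto the span of the first $p$ right singular vectors of $\Phi_s$. For a unit vector $w\in\ker P_s$,
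$$\sigma_p(\Phi_{s+1})|P_{s+1}w|\le|\Phi_{s+1}w|\le e^K\sigma_{p+1}(\Phi_s).$$
Consequently,
$$\|P_{s+1}-P_s\|\le e^{2K}\sigma_{p+1}(\Phi_s)/\sigma_p(\Phi_s).$$

Fix an integer $s$. By (6.1) and Corollary 2 under $\mathbb Q_x$, outside an event of probability $Ce^{-cs}$ we have $|\Phi_sv|\ge e^{(\Lambda_1-\varepsilon)s}$ and
$$|\log\sigma_j(\Phi_l)-l\Lambda_j|\le\varepsilon l\quad\text{for all }j\text{ and all integers }l\ge s.$$
On this event, for all integers $t\ge s$,
$$\|P_t-P_s\|\le Ce^{-3\varepsilon s},\qquad|P_sv|\ge\frac{|\Phi_sv|-\sigma_{p+1}(\Phi_s)}{\sigma_1(\Phi_s)}\ge e^{-2\varepsilon s}-e^{-3\varepsilon s}.$$
For $s$ larger than a constant, it follows that
$$|\Phi_tv|\ge\sigma_p(\Phi_t)|P_tv|\ge\tfrac12e^{-2\varepsilon s}\sigma_p(\Phi_t).$$

The variable $(\log\sigma_p(\Phi_t)-\log|\Phi_tv|)_+$ never exceeds $2Kt$. The last bound, for $s\le t$, therefore shows that it has exponential tails, uniformly in $t$ and $v$. Non-integer times change it by a bounded amount. Since $|\Phi_tv|\le\sigma_1(\Phi_t)$ and $\Lambda_p=\Lambda_1$, Corollary 2 gives condition 3, exactly as in the proof of Theorem 1(a). Integrating the tail bound gives the uniform rate $O(t^{-1/2})$.

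**The irreducible case.** Here $J=0$, $k=1$, and $\mathcal Av=\mathbb R^n$ for every unit vector $v$. By compactness, $\sup_{|a|\le1}|hav|\ge c\|h\|$ for all $h\in\mathcal A$, with $c$ independent of $v$. So (5.2) with $r=1$ holds uniformly in $v$. Thus the nonnegative variable $L^1_{0,t}-\log|\Phi_tv|$ has exponential tails, uniformly in $v$.

Proposition 8(1) and Lemma 4 now give $\mathbb E^t_x\log|\Phi_tv|=t\Lambda_1+O(1)$, uniformly in $x$ and $v$. Finally, $Z_v=B_1^1$. ∎

## 7. Sharpness

The field $f(x)=(x_1,-x_2)$ shows that $\lambda(v)$ can depend on $v$. For $f(x)=(0,x_1)$ and $v=(1,0)$, we have $|\Phi_tv|=\sqrt{1+t^2}$. So the error $t^{-1}\log t$ in Theorem 1(c) is attained. The next example attains $t^{-1/2}$.

**Proposition 11.** Let $E$ be the unit disc and $f(x)=(x_1^2,-2x_1x_2)$. Then $\lambda(v)=0$ for all $v$. There is $\varsigma>0$ such that, for every unit vector $v$ with $v_1\ne0$, uniformly in $x$,
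$$\frac{\log|\Phi_tv|}{\sqrt t}\Longrightarrow\varsigma\,|\mathcal N_3|\ \text{ under }\mathbb P_x^t,\qquad\mathbb E_x^t\Big[\frac1t\log|\Phi_tv|\Big]\sim\varsigma\sqrt{\frac8{\pi t}}.$$
Here $\mathcal N_3$ is a standard Gaussian vector in $\mathbb R^3$.

*Proof.* The matrices
$$Df(x)=\begin{pmatrix}2x_1&0\\-2x_2&-2x_1\end{pmatrix}$$
generate the algebra of lower triangular matrices. Thus $k=2$ and $L^1_{0,t}=-L^2_{0,t}=2\int_0^tX^1_s\,ds$.

Let $p_t^f$ be the killed transition density. Since $f$ is divergence-free, $p^f_t(x,y)=p^{-f}_t(y,x)$. Since $f$ is even and $E=-E$, this equals $p_t^f(-y,-x)$. It follows that $\eta(-y)\,dy$, once normalised, is quasi-stationary. By uniqueness, $m(dy)$ is proportional to $\eta(y)\eta(-y)\,dy$. This measure is symmetric, so $\chi_1=\chi_2=0$.

We have $B^1=-B^2=\varsigma b$ for a standard Brownian motion $b$ and some $\varsigma\ge0$. If $\varsigma=0$, then (4.1), (4.2) and Doob's inequality give $\sup_t|\int_0^tX^1_s\,ds|<\infty$ almost surely under $\mathbb Q_m$. But for every $R$, the process has positive probability of spending an interval of length $R$ in $\{x_1>1/2\}$. By ergodicity it almost surely does so, which is a contradiction. Hence $\varsigma>0$.

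For $v_1\ne0$, the word $(1,2)$ is admissible and $(2,1)$ is not. Therefore
$$Z_v=\varsigma\big(2\max_{s\le1}b_s-b_1\big).$$
By Pitman's theorem [16], the bracket has the law of $|\mathcal N_3|$, whose mean is $\sqrt{8/\pi}$. Theorem 1 completes the proof. ∎

In this example the sign of the first coordinate of $\Phi_tv$ never changes. So the angular process has no quasi-ergodic distribution, and Theorem A of [1] does not apply. The conditioned exponent is zero. Nevertheless, for $v_1\ne0$, the finite-time exponent is positive with conditional probability tending to one.
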